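\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\cO}{\mathcal{O}}

\title{Reconstruction of words from gapped subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68R15, 05A15, 41A10}
\keywords{gapped $k$-deck, sequence reconstruction, Fibonacci polynomials, triple correlation}

\begin{document}

\begin{abstract}
The gapped $k$-deck of a binary word counts its subsequences of length at most $k$ that use no two adjacent positions. We show that every long word of length $n$ is determined by its gapped $k$-deck for $k = O(n^{1/3}\log^{4/3} n)$. We also give distinct words of length $\exp(O(\log^2 k))$ with the same gapped $k$-deck. Earlier examples had exponential length.
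\end{abstract}

\maketitle

\section{Introduction}
Let $u$ be a binary word of length $n$. Its \emph{$k$-deck} is the multiset of its subsequences of length $k$. A problem going back to Kalashnik \cite{Kal73} and Manvel et al.\ \cite{MMSSS91} asks for the least $n = S(k) \geq k$ for which two distinct words of length $n$ have the same $k$-deck. The best published estimates are
\begin{equation} \label{Classical}
c k^2 \leq S(k) \leq \exp(O(\log^2 k)).
\end{equation}
The lower bound is due to Krasikov and Roditty \cite{KrRo97}, building on \cite{BEK99}, and the upper bound to Dud\'ik and Schulman \cite{DuSc03}. See \cite{AAH26} for a recent account. In terms of $n$, subsequences of length $O(\sqrt{n})$ determine the word.

Golm, Nahvi, Gabrys and Milenkovic \cite{GNGM22} posed the same problem for subsequences that use no two adjacent positions. The \emph{gapped $k$-deck} is the multiset of all such subsequences of length at most $k$. Let $G(k)$ be the least $n \geq 2k-1$ for which two distinct words of length $n$ have the same gapped $k$-deck. The constructions in \cite{GNGM22} bound $G(k)$ by an exponential function of $k$. We know of no subexponential upper bound and no superlinear lower bound in the literature. Our main result shows that, when adjacent positions are forbidden, the square root can be replaced by a cube root.

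\begin{theorem} \label{th:Main}
There are constants $C$ and $n_0$ such that every binary word of length $n \geq n_0$ is determined by its gapped $k$-deck whenever
$$k \geq C n^{1/3} (\log n)^{4/3}.$$
In particular, $G(k) \geq c k^3/\log^4 k$ for some $c>0$ and all large $k$.
\end{theorem}

In the other direction, the gapped problem can be compared with the classical one. Here we can allow any gap $s \geq 2$. Define $G_s(k)$ in the same way as $G(k)$, using positions at mutual distance at least $s$ and lengths $n \geq (k-1)s+1$.

\begin{theorem} \label{th:Upper}
For all $s, k \geq 2$,
$$G_s(k) < \big((s-1)(k-1)+1\big)\big(S(k)+1\big) \leq s \exp(O(\log^2 k)).$$
\end{theorem}

The short proof is found in Section~\ref{sec:Examples}. For large $k$, the two theorems combine to
$$c k^3/\log^4 k \leq G(k) < k \, (S(k)+1).$$
Hence $G$ is not exponential. Furthermore, the exponent $3$ cannot be raised without also raising the exponent $2$ in \eqref{Classical}. We do not determine the exact growth of $G$, and we do not improve \eqref{Classical}.

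The reason behind Theorem~\ref{th:Main} is that a gapped deck contains local information about the word. Put $u_i = 0$ for $i \notin [1,n]$. For two words $u,v$ of length $n$ and a finite set $A \subset \mathbb{Z}$ with $\min A = 0$, define
\begin{equation} \label{pA}
p_A(z) = \sum_{i} \Big( \prod_{j \in A} u_{i+j} - \prod_{j \in A} v_{i+j} \Big) z^i .
\end{equation}

\begin{theorem} \label{th:Local}
Let $u$ and $v$ be words of length $n \geq 2k-1$ with the same gapped $k$-deck. Assume that $A$ has at most three elements, no two of them adjacent. Then $p_A$ vanishes at $z=1$ to order at least $k - \max A - 6$.
\end{theorem}

We prove this in Sections~\ref{sec:Decks} and~\ref{sec:Local}. The generating function of gapped subsequences is a sum of terms that are homogeneous under dilations with different centers, and this allows us to separate the local terms from the others. In Section~\ref{sec:Recon}, we show that the resulting moments determine the word.

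The analytic part of the proof uses several known ideas. The exponent $1/3$ was obtained from moments of local statistics by Chase \cite{Cha21} in the separating words problem. His statistics are occurrences of long factors, which Theorem~\ref{th:Local} does not provide. To work with three points only, we adapt an idea from the work of Burudgunte, Valiant and Wang \cite{BVW26} on trace reconstruction: correlations of low order become products of Fourier transforms, and one applies a linearity test, as in \cite{BLR93}, to the quotient of the two transforms. The passage from a zero at $1$ to a zero at $-1$ is an argument used by Boyd \cite{Boy97}. We prove the versions of these arguments that we need.

\section{Gapped decks and generating functions} \label{sec:Decks}

\subsection{Notation}
We call a set of integers \emph{gapped} if it contains no two adjacent elements. For words $w$ and $u$, let $N_w(u)$ be the number of gapped sets of positions along which $u$ reads $w$. We write $u \sim_k v$ if $N_w(u) = N_w(v)$ for every $w$ of length at most $k$. Theorem~\ref{th:Local} is empty for $k \leq 6$, so we assume $k \geq 7$ throughout Sections~\ref{sec:Decks} and~\ref{sec:Local}.

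Relative to a given base point, $\cO(r)$ denotes an analytic function whose Taylor series has no terms of total degree less than $r$. This property is preserved under multiplication by analytic functions and under analytic substitutions respecting the base points. A differential operator of order $j$ with analytic coefficients takes $\cO(r)$ to $\cO(r-j)$.

\subsection{Fibonacci polynomials}
Define $F_0 = 0$, $F_1 = 1$ and $F_{e+1} = F_e + \tau F_{e-1}$. For $e \geq 2$, the coefficient of $\tau^j$ in $F_e$ is the number of gapped subsets of size $j$ in an interval of $e-2$ integers. Solving the recurrence gives
\begin{equation} \label{Binet}
(2\alpha - 1) F_e(\alpha^2 - \alpha) = \alpha^e - (1-\alpha)^e .
\end{equation}
Let $u,v$ be words of length $n$. For $I = (i_1, \dots, i_m)$ with $1 \leq i_1 < \dots < i_m \leq n$, write $c(I) = u_{i_1} \cdots u_{i_m} - v_{i_1} \cdots v_{i_m}$ and
$$e_0 = i_1, \qquad e_l = i_{l+1} - i_l - 1 \quad (0<l<m), \qquad e_m = n+1-i_m .$$
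The sum $e_0 + \dots + e_m = n+2-m$ does not depend on $I$.

\begin{lemma} \label{lemma:Gen}
If $u \sim_k v$ and $1 \leq m \leq k$, then at $\alpha_0 = \dots = \alpha_m = 1$,
$$\sum_I c(I) \prod_{l=0}^m \big( \alpha_l^{e_l} - (1-\alpha_l)^{e_l} \big) = \cO(k-m+1).$$
\end{lemma}

\begin{proof}
The coefficient of $\tau_0^{j_0} \cdots \tau_m^{j_m}$ in $\prod_l F_{e_l}(\tau_l)$ counts the gapped sets obtained from $I$ by adding $j_l$ positions in its $l$-th gap for each $l$. It is zero if $I$ is not gapped, since $F_0=0$. The same coefficient in $\sum_I c(I) \prod_l F_{e_l}(\tau_l)$ is therefore the sum of $N_w(u) - N_w(v)$ over all words $w$ of length $m + \sum_l j_l$ with the letter $1$ in $m$ prescribed places. It vanishes if $\sum_l j_l \leq k-m$. Now substitute $\tau_l = \alpha_l^2 - \alpha_l$ and use \eqref{Binet}.
\end{proof}

\subsection{The ends of a word}
The case $m=1$ already gives local information.

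\begin{lemma} \label{lemma:Ends}
If $u \sim_k v$ and $n \geq 2k-1$, then $u$ and $v$ have the same first $k-2$ letters and the same last $k-2$ letters.
\end{lemma}

\begin{proof}
Put $N = n+1$, $\delta_i = u_i - v_i$ and $P(a,b) = \sum_i \delta_i a^i b^{N-i}$. Define
$$Q_0 = P(1-\alpha_0, \alpha_1), \qquad Q_1 = P(\alpha_0, 1-\alpha_1).$$
Since $P(1-\alpha_0,1-\alpha_1) = \cO(N)$ at $(1,1)$, Lemma~\ref{lemma:Gen} gives
$$P(\alpha_0,\alpha_1) - Q_0 - Q_1 = \cO(k).$$
Write $\partial_l = \partial/\partial \alpha_l$ and $\mathcal{E} = \alpha_0 \partial_0 + \alpha_1 \partial_1$. The three terms are homogeneous of degree $N$ about $(0,0)$, $(1,0)$ and $(0,1)$ respectively. Thus $\mathcal{E} - N$ annihilates the first term, while $(\mathcal{E}-N) Q_l = \partial_l Q_l$. It follows that
$$\partial_0 Q_0 + \partial_1 Q_1 = \cO(k-1).$$
These two terms are homogeneous of degree $N-1$ about $(1,0)$ and $(0,1)$. Applying $\mathcal{E} - \partial_1 - (N-1)$, we obtain $(\partial_0 - \partial_1)\partial_0 Q_0 = \cO(k-2)$. In other words,
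$$(\partial_a + \partial_b) \partial_a P = \cO(k-2) \qquad \text{at } (a,b) = (0,1).$$
Put $b=1$ and take the coefficient of $a^{i-1}$. This gives
$$(i+1) \delta_{i+1} + (N-i) \delta_i = 0, \qquad 1 \leq i \leq k-2 .$$
In this range $N-i > i+1$. As every $\delta_j$ belongs to $\{0, \pm 1\}$, we must have $\delta_i = 0$. The statement on the last letters follows by reversing both words.
\end{proof}

\subsection{Padding by zeros}
We use Lemma~\ref{lemma:Ends} to move the ends out of the way.

\begin{lemma} \label{lemma:Pad}
If $u \sim_k v$ and $n \geq 2k-1$, then $0^k u 0^k \sim_{k-1} 0^k v 0^k$.
\end{lemma}

\begin{proof}
We work with power series in noncommuting variables $X_0, X_1$. For a word $x$, put $\Phi(x) = \sum_w N_w(x) X_{w_1} \cdots X_{w_{|w|}}$, which has constant term $1$. If $x$ is nonempty, let $x'$ be $x$ with its first letter removed and define $R(x) = \Phi(x') \Phi(x)^{-1}$. For a letter $a$, we have $\Phi(ax) = \Phi(x) + X_a \Phi(x')$, and so
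$$\Phi(ax) = (1 + X_a R(x)) \Phi(x), \qquad R(ax) = (1 + X_a R(x))^{-1}.$$
By the second identity and induction on $j$, the terms of $R(x)$ of degree at most $j$ depend only on the first $j$ letters of $x$, provided that $|x| > j$.

Suppose that $x \sim_{k-1} y$ are words of length at least $k-1$ with the same first $k-2$ letters. Then $1+X_aR(x)$ and $1+X_aR(y)$ agree through degree $k-1$. By the first identity, $ax \sim_{k-1} ay$. Using Lemma~\ref{lemma:Ends}, we can therefore add zeros to the left of $u$ and $v$ one at a time. By reversal, we can then do the same on the right.
\end{proof}

\section{Local correlations} \label{sec:Local}

\subsection{Removing one variable} \label{sec:Remove}
We turn to Theorem~\ref{th:Local}. Replace $u$ and $v$ by the padded words of Lemma~\ref{lemma:Pad}. This multiplies each $p_A$ by a power of $z$. We now have $u \sim_{k-1} v$, and $e_0, e_m > k$ whenever $c(I) \neq 0$. Hence, the terms $(1-\alpha_0)^{e_0}$ and $(1-\alpha_m)^{e_m}$ can be dropped in Lemma~\ref{lemma:Gen}. Divide by $\alpha_m^{e_0 + \dots + e_m}$ and introduce the coordinates $t = 1/\alpha_m$ and $x_l = \alpha_l/\alpha_m$ for $0 \leq l < m$. The result is
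\begin{equation} \label{Master}
\sum_I c(I) \, x_0^{e_0} \prod_{l=1}^{m-1} \big( x_l^{e_l} - (t - x_l)^{e_l} \big) = \cO(k-m)
\end{equation}
at $t = x_0 = \dots = x_{m-1} = 1$. We write $z = x_0$ and define
$$P_m(z, x_1, \dots, x_{m-1}) = \sum_I c(I) \, z^{e_0} x_1^{e_1} \cdots x_{m-1}^{e_{m-1}} .$$
The polynomials $p_A$ with $|A| = m$ are the coefficients of $P_m$ with respect to $x_1, \dots, x_{m-1}$. We are therefore interested in $P_m$ at the point $(1,0,\dots,0)$.

We will also need the polynomials
$$T^u_m(\xi_1, \dots, \xi_m) = \sum_I u_{i_1} \cdots u_{i_m} \xi_1^{i_1} \cdots \xi_m^{i_m}, \qquad T_m = T_m^u - T_m^v,$$
which we always consider at $(1,\dots,1)$. They satisfy $T_1 = P_1$ and
\begin{equation} \label{TP}
T_2(\xi,\eta) = \eta P_2(\xi\eta, \eta), \qquad T_3(\xi,\eta,\zeta) = \eta \zeta^2 P_3(\xi\eta\zeta, \eta\zeta, \zeta).
\end{equation}
Ordering the indices in a product and using $u_i^2 = u_i$, we get
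\begin{align}
\label{Sh2} T_1^u(\xi) T_1^u(\eta) & = T_2^u(\xi,\eta) + T_2^u(\eta,\xi) + T_1^u(\xi\eta), \\
\label{Sh3} T_1^u(\xi) T_2^u(\eta,\zeta) & = T_3^u(\xi,\eta,\zeta) + T_3^u(\eta,\xi,\zeta) + T_3^u(\eta,\zeta,\xi) \\
\nonumber & \quad + T_2^u(\xi\eta,\zeta) + T_2^u(\eta,\xi\zeta),
\end{align}
and the same identities for $v$.

\subsection{One and two points}

\begin{lemma} \label{lemma:Two}
We have $P_1 = T_1 = \cO(k-1)$ at $1$, $T_2 = \cO(k-2)$ at $(1,1)$ and $P_2 = \cO(k-2)$ at $(1,0)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{Master} for $m=1$. For $m=2$, equation \eqref{Master} reads
\begin{equation} \label{Master2}
P_2(z,x_1) - P_2(z, t-x_1) = \cO(k-2).
\end{equation}
Putting $t = x_1$ gives $P_2(z,x_1) = P_2(z,0) + \cO(k-2)$ at $(1,1)$. From \eqref{Sh2} and the first claim, $T_2(\xi,\eta) + T_2(\eta,\xi) = \cO(k-2)$. By \eqref{TP}, this means that
$$(\xi + \eta) P_2(\xi\eta, 0) = \cO(k-2).$$
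Hence $P_2(z,0) = \cO(k-2)$ at $z=1$, and both $P_2$ and $T_2$ are $\cO(k-2)$ at $(1,1)$. Finally, put $t=1$ in \eqref{Master2} to obtain the claim at $(1,0)$.
\end{proof}

\subsection{Three points}
Write $Q = \partial_{x_1} \partial_{x_2} P_3$.

\begin{lemma} \label{lemma:Three}
We have $Q = \cO(k-10)$ at $(1,0,0)$.
\end{lemma}

\begin{proof}
For $m=3$, equation \eqref{Master} reads
\begin{multline*}
P_3(z,x_1,x_2) - P_3(z,t-x_1,x_2) - P_3(z,x_1,t-x_2) \\ + P_3(z,t-x_1,t-x_2) = \cO(k-3).
\end{multline*}
The operator $(\partial_t + \partial_{x_1})(\partial_t + \partial_{x_2})$ annihilates the two middle terms and leaves
\begin{equation} \label{QQ}
Q(z,x_1,x_2) + Q(z,t-x_1,t-x_2) = \cO(k-5).
\end{equation}
Define $H(z,y) = -Q(z,0,y)$. Putting $t = x_1$, we have
\begin{equation} \label{QH}
Q(z,x_1,x_2) = H(z, x_1-x_2) + \cO(k-5) \qquad \text{at } (1,1,1).
\end{equation}
It is sufficient to show that $H = \cO(k-10)$ at $(1,0)$. The lemma then follows from \eqref{QH} and from \eqref{QQ} with $t=1$.

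By \eqref{Sh3} and Lemma~\ref{lemma:Two},
$$T_3(\xi,\eta,\zeta) + T_3(\eta,\xi,\zeta) + T_3(\eta,\zeta,\xi) = \cO(k-2).$$
Exchanging $\xi$ and $\zeta$ and subtracting, we get $T_3(\xi,\eta,\zeta) - T_3(\zeta,\eta,\xi) = \cO(k-2)$. Thus the function
$$B(z,\xi,\zeta) = T_3\Big(\xi, \frac{z}{\xi\zeta}, \zeta\Big) = \frac{z\zeta}{\xi} \, P_3\Big(z, \frac{z}{\xi}, \zeta\Big)$$
is symmetric in $\xi$ and $\zeta$ up to $\cO(k-2)$. Let $\mathcal{E}_\xi = \xi\partial_\xi$ and $\mathcal{E}_\zeta = \zeta\partial_\zeta$, with $z$ held fixed. Differentiation gives
$$(\mathcal{E}_\xi+1)(\mathcal{E}_\zeta-1) B = - z^2 (\zeta/\xi)^2 \, Q(z, z/\xi, \zeta).$$
The operator $(\mathcal{E}_\xi^2-1)(\mathcal{E}_\zeta^2-1)$ is symmetric in $\xi$ and $\zeta$. Applying it to $B$ and using \eqref{QH}, we conclude that
$$J = 4(\mathcal{E}_\xi-1)(\mathcal{E}_\zeta+1) \big[ (\zeta/\xi)^2 H(z, z/\xi - \zeta) \big]$$
is symmetric in $\xi$ and $\zeta$ up to $\cO(k-7)$.

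Introduce coordinates $(z,\rho,\sigma)$ by $\xi = \sqrt{z}\, e^{-\rho-\sigma}$ and $\zeta = \sqrt{z}\, e^{-\rho+\sigma}$. The exchange of $\xi$ and $\zeta$ becomes $\sigma \mapsto -\sigma$. With $y = \sinh \rho$, we have $(\zeta/\xi)^2 = e^{4\sigma}$ and
$$z/\xi - \zeta = 2\sqrt{z}\, e^{\sigma} y, \qquad 4(\mathcal{E}_\xi-1)(\mathcal{E}_\zeta+1) = \partial_\rho^2 - (\partial_\sigma+2)^2 .$$
Write $H(z, 2\sqrt{z}\, y) = \sum_r h_r(z) y^r$, a finite sum. Since $\partial_\rho^2 y^r = r^2 y^r + r(r-1) y^{r-2}$,
$$J = \sum_r h_r(z) \, e^{(r+4)\sigma} \big( r(r-1) y^{r-2} - 12(r+3) y^r \big).$$
The part of $J$ that is odd in $\sigma$ is $\cO(k-7)$ at $(z,y,\sigma) = (1,0,0)$. Taking its coefficient of $y^r$, we obtain
\begin{multline*}
(r+2)(r+1) h_{r+2}(z) \sinh((r+6)\sigma) \\ - 12(r+3) h_r(z) \sinh((r+4)\sigma) = \cO(k-7-r).
\end{multline*}
Apply $\partial_\sigma(\partial_\sigma^2 - (r+6)^2)$ and put $\sigma = 0$. The first term disappears, and the second becomes a nonzero constant multiple of $h_r(z)$. Hence $h_r = \cO(k-10-r)$ at $z=1$ for every $r \geq 0$, which gives $H = \cO(k-10)$.
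\end{proof}

\subsection{Proof of Theorem~\ref{th:Local}}
We have $p_{\{0\}} = P_1$, and $p_{\{0,g\}}$ is the coefficient of $x_1^{g-1}$ in $P_2$. By Lemma~\ref{lemma:Two}, these vanish at $z=1$ to order at least $k-1$ and $k-1-g$ respectively. If $A = \{0, g, g+g'\}$ with $g, g' \geq 2$, then $(g-1)(g'-1) p_A$ is the coefficient of $x_1^{g-2} x_2^{g'-2}$ in $Q$. By Lemma~\ref{lemma:Three}, it vanishes to order at least $k-6-g-g'$. \qed

\section{Reconstruction from local correlations} \label{sec:Recon}

\subsection{Moments of triple correlations}
Gapped decks play no role in the following statement.

\begin{proposition} \label{prop:Triple}
Let $n$ be sufficiently large, and let $D$ and $K$ be integers with $1 \leq D \leq n$ and $K \geq 8001 \sqrt{n/D} \, \log n$. Let $a,b\colon \mathbb{Z} \to \{0,1\}$ be supported in a common interval of $n$ integers. Assume that
\begin{equation} \label{Moments}
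\sum_i \big( a_i a_{i-g} a_{i-g'} - b_i b_{i-g} b_{i-g'} \big) \, i^j = 0, \qquad 0 \leq g,g' \leq D, \quad 0 \leq j < K .
\end{equation}
Then $a = b$.
\end{proposition}

We give the proof in the next two subsections. Suppose that $a \neq b$. As \eqref{Moments} is invariant under translation, we may assume that $a_i = b_i$ for $i<0$ and $a_0 \neq b_0$.

\subsection{Windowed Fourier transforms}
Put $L = 500 \log n$ and $\omega(x) = \exp(-Lx^2/D^2)$. For $s \in \mathbb{T} = \mathbb{R}/2\pi\mathbb{Z}$, define
$$f_a(s) = \sum_i a_i \, \omega(i) \, e^{\ii s i},$$
and define $f_b$ in the same way. Let $\|s\|$ denote the distance from $s$ to $0$ in $\mathbb{T}$.

\begin{lemma} \label{lemma:Products}
Let $m \in \{2,3\}$. If $\|s_1 + \dots + s_m\| \leq 1/n$, then
$$\Big| \prod_{l=1}^m f_a(s_l) - \prod_{l=1}^m f_b(s_l) \Big| \leq n^{-200}.$$
\end{lemma}

\begin{proof}
Expand both products as sums over $(i_1, \dots, i_m)$. Write $i = \max_l i_l$ and $g_l = i - i_l$. Since $\omega(x)\omega(y) \leq \exp(-L(x-y)^2/(2D^2))$, the tuples with some $g_l > D$ contribute at most $n^3 e^{-L/2} = n^{-247}$ to the difference.

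There are at most $(D+1)^3$ remaining choices of $(g_1, \dots, g_m)$. Up to a factor of modulus one, each contributes $\sum_i c_i W(i)$, where
$$c_i = \prod_l a_{i-g_l} - \prod_l b_{i-g_l}, \qquad W(x) = e^{\ii \eta x} \prod_l \omega(x-g_l),$$
and $\eta \in [-1/n,1/n]$ represents $s_1+\dots+s_m$. The coefficients $c_i$ vanish outside $[0,n]$. One of the $g_l$ is zero, and the sequences take only the values $0$ and $1$. Hence \eqref{Moments} shows that $\sum_i c_i P(i) = 0$ for every polynomial $P$ of degree less than $K$.

Our assumption on $K$ gives $(K-1)\sqrt{D/n} \geq 16L$. By Lemma~\ref{lemma:Bernstein}, there is such a polynomial with $|W - P| \leq 6\sqrt{n}\, e^{-L}$ on $[0,n]$. The remaining tuples thus contribute at most $6 (D+1)^3 (n+1) \sqrt{n} \, n^{-500}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:Triple}}
The function $f_a - f_b$ is a polynomial in $e^{\ii s}$ with constant term $\pm 1$. By Jensen's formula, the mean of $\log|f_a - f_b|$ over $\mathbb{T}$ is nonnegative. Furthermore, $|f_a|$, $|f_b|$ and $|f_a-f_b|$ are all at most $n$. It follows that the complement of
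$$E = \{ s \in \mathbb{T} \, : \, |f_a(s) - f_b(s)| \geq n^{-19} \}$$
has normalized measure at most $1/20$. In particular, any four translates of $E$ have a common point. Since $a$ and $b$ are real, $E = -E$.

Lemma~\ref{lemma:Products} with $(s_1,s_2) = (s,-s)$ gives $\big| |f_a|^2 - |f_b|^2 \big| \leq n^{-200}$. Hence $|f_a|, |f_b| \geq n^{-20}$ on $E$. Define $\theta = f_b/f_a$ on $E$ and put $\kappa = n^{-140}$. Then $|\theta| = 1 + O(\kappa)$ and
\begin{equation} \label{NotOne}
|\theta(s) - 1| \geq n^{-20}, \qquad s \in E.
\end{equation}
Here and below, the constants in $O(\cdot)$ are absolute. Applying Lemma~\ref{lemma:Products} to $(s_1,s_2,-s_3)$ and to $(s_3,-s_3)$, we obtain
\begin{equation} \label{Hom}
\theta(s_1)\theta(s_2) = \theta(s_3) + O(\kappa) \quad \text{if } s_1,s_2,s_3 \in E \text{ and } \|s_1+s_2-s_3\| \leq 1/n .
\end{equation}

Suppose that $s$, $s+x$, $s'$ and $s'+x'$ belong to $E$ and that $\|x-x'\| \leq 1/n$. Choose $r$ such that $r$, $r+x$, $s+r+x$ and $s'+r+x$ all belong to $E$. By \eqref{Hom}, both $\theta(s+x)\theta(r)$ and $\theta(s)\theta(r+x)$ equal $\theta(s+r+x) + O(\kappa)$. Likewise, both $\theta(s'+x')\theta(r)$ and $\theta(s')\theta(r+x)$ equal $\theta(s'+r+x) + O(\kappa)$. Therefore
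\begin{equation} \label{Ratio}
\frac{\theta(s+x)}{\theta(s)} = \frac{\theta(r+x)}{\theta(r)} + O(\kappa) = \frac{\theta(s'+x')}{\theta(s')} + O(\kappa).
\end{equation}
For every $x$, there is some $s$ with $s, s+x \in E$. Also, every $x \in \mathbb{T}$ can be joined to $0$ in at most $4n$ steps of length at most $1/n$. Using \eqref{Ratio} at each step, we get $\theta(s+x)/\theta(s) = 1 + O(n\kappa)$ whenever $s, s+x \in E$.

Finally, let $x \in E$ and choose $s$ with $s, s+x \in E$. By \eqref{Hom},
$$\theta(x) = \theta(s+x)/\theta(s) + O(\kappa) = 1 + O(n^{-139}).$$
For large $n$, this contradicts \eqref{NotOne}. \qed

\subsection{Proof of Theorem~\ref{th:Main}}
Let $u \sim_k v$. By decreasing $k$, we may assume that $k = \lceil C n^{1/3} (\log n)^{4/3} \rceil$, so that $n \geq 2k-1$ for large $n$. Put $D = \lfloor k/10 \rfloor$.

Let $A \subset \{0, 2, 4, \dots, 2D\}$ contain $0$ and have at most three elements. By Theorem~\ref{th:Local}, $p_A$ vanishes at $1$ to order at least $k/2$. It has degree at most $n$ and coefficients in $\{0,\pm 1\}$. By Lemma~\ref{lemma:Boyd}, for large $n$ it vanishes at both $1$ and $-1$ to order at least
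$$K = \lfloor k/(4 \log n) \rfloor .$$
Hence, the even and odd parts of $p_A$ each vanish at $1$ to order at least $K$.

Fix $\epsilon \in \{0,1\}$ and put $a_i = u_{2i+\epsilon}$ and $b_i = v_{2i+\epsilon}$. After a shift of the summation index, the preceding statement is \eqref{Moments}. If $C$ is large enough, then $K \geq 8001\sqrt{n/D}\,\log n$, and Proposition~\ref{prop:Triple} gives $a = b$. As this holds for both values of $\epsilon$, we have $u = v$. \qed

\section{Examples} \label{sec:Examples}

\subsection{Spaced words and proof of Theorem~\ref{th:Upper}}
Let $x \neq y$ be words of length $m = S(k)$ with the same ordinary $k$-deck. They then have the same ordinary decks of all smaller orders. We first recall the moment form of this condition, see \cite{DuSc03,AAH26}. For $1 \leq r \leq k$ and any polynomial $P$ of total degree at most $k-r$,
\begin{equation} \label{Ordinary}
\sum_{t_1 < \dots < t_r} (x_{t_1} \cdots x_{t_r} - y_{t_1} \cdots y_{t_r}) \, P(t_1, \dots, t_r) = 0.
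\end{equation}
Indeed, with $t_0 = 0$, these polynomials are spanned by the products $\prod_{l=0}^{r-1} \binom{t_{l+1}-t_l-1}{j_l}$ with $\sum_l j_l \leq k-r$. For such a product, \eqref{Ordinary} compares the numbers of subsequences of length $r + \sum_l j_l$ with the letter $1$ in $r$ prescribed places.

Put $d = (s-1)(k-1)$ and define
$$u = 0^d x_1 0^d x_2 \cdots 0^d x_m 0^d, \qquad v = 0^d y_1 0^d y_2 \cdots 0^d y_m 0^d .$$
These are distinct words of length $(d+1)(m+1)-1 \geq (k-1)s+1$. Consider the number of occurrences in $u$ of a word of length at most $k$ along positions at mutual distance at least $s$. Write the indicator of the letter $0$ as $1-u_i$ and expand. Apart from a term depending only on the length of $u$, we get a fixed linear combination of sums
\begin{equation} \label{Sums}
\sum_{i_1 < \dots < i_r} u_{i_1} \cdots u_{i_r} \, \nu_0 \cdots \nu_r .
\end{equation}
Here $\nu_l$ is the number of admissible ways to add $j_l$ positions in the $l$-th gap, and $r + \sum_l j_l \leq k$.

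Only the indices $i_l = (d+1)t_l$ contribute to \eqref{Sums}. For these, the $l$-th gap contains $\ell_l \geq d$ positions, and
$$\nu_l = \binom{\ell_l - (s-1) j_l}{j_l} \quad (l = 0,r), \qquad \nu_l = \binom{\ell_l - (s-1)(j_l+1)}{j_l} \quad (0<l<r).$$
We have $j_l \leq k-1$ in the first case and $j_l + 1 \leq k-1$ in the second, so all upper entries are nonnegative. Hence $\nu_0 \cdots \nu_r$ is given by a single polynomial in $t_1, \dots, t_r$ of degree at most $k-r$. By \eqref{Ordinary}, the sums \eqref{Sums} agree for $u$ and $v$. This proves the first inequality of Theorem~\ref{th:Upper}. The second follows from the bound of Dud\'ik and Schulman in \eqref{Classical}. \qed

\subsection{Sequences with equal local moments}
Proposition~\ref{prop:Triple} is sharp up to logarithmic factors. For $x \in \{0,1\}^m$, the vector $(\sum_t x_t t^j)_{0 \leq j < K}$ takes at most $(m+1)^{K(K+1)/2}$ values. Hence, for some $m = O(K^2 \log K)$, two distinct words have the same vector. Insert $D$ zeros between consecutive letters of both words. The resulting sequences have length $O(DK^2 \log K)$, and every product of two or more distinct entries within distance $D$ is zero. They therefore satisfy \eqref{Moments}, as well as its analogue for any number of factors.

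\appendix
\section{Two estimates for polynomials}

\subsection{Zeros at $1$ and $-1$}

\begin{lemma} \label{lemma:Boyd}
Let $p \neq 0$ be a polynomial of degree at most $n$ with coefficients in $\{0,\pm 1\}$. Let $M$ and $j$ be its orders of vanishing at $1$ and $-1$. Then
$$j + 1 \geq M/\log_2(n+1).$$
\end{lemma}

\begin{proof}
Write $p = (z-1)^M (z+1)^j q$ with $q \in \mathbb{Z}[z]$ and $q(-1) \neq 0$. Then
\[ 2^M \leq \frac{|p^{(j)}(-1)|}{j!} \leq \sum_{i=0}^n \binom{i}{j} \leq (n+1)^{j+1}. \qedhere \]
\end{proof}

\subsection{Approximation of Gaussians near an endpoint}
We use Bernstein's theorem in the following form \cite[Theorem~8.2]{Tre13}. Let $\lambda>0$, and let $W$ be an entire function with $|W| \leq M$ on the ellipse of points $X + \ii Y$ with
$$X = \tfrac{n}{2}(1 - \cosh\lambda \cos\phi), \qquad Y = \tfrac{n}{2} \sinh\lambda \sin\phi, \qquad \phi \in \mathbb{R}.$$
Then some polynomial $P$ of degree less than $K$ satisfies
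$$|W-P| \leq \frac{2M e^{-\lambda(K-1)}}{e^\lambda-1} \qquad \text{on } [0,n].$$

\begin{lemma} \label{lemma:Bernstein}
Let $1 \leq D \leq n$, $L>0$, $m \leq 3$, $g_l \in [0,D]$ and $\eta \in [-1/n,1/n]$. Define
$$W(x) = e^{\ii \eta x} \prod_{l=1}^m \exp\big(-L(x-g_l)^2/D^2\big).$$
If $(K-1)\sqrt{D/n} \geq 16L$, then some polynomial $P$ of degree less than $K$ satisfies $|W - P| \leq 6\sqrt{n}\, e^{-L}$ on $[0,n]$.
\end{lemma}

\begin{proof}
Take $\lambda = \sqrt{D/n} \leq 1$, so that $\cosh\lambda - 1 \leq \lambda^2$ and $\sinh^2\lambda \leq 2\lambda^2$. On the ellipse, $\frac{n}{2}(1-\cos\phi) \leq |X| + D$. Since $\sin^2\phi \leq 2(1-\cos\phi)$, we have
$$Y^2 \leq 2D(|X|+D) \leq 2D|X-g_l| + 4D^2 \leq (X-g_l)^2 + 5D^2 .$$
Each Gaussian factor therefore has modulus at most $e^{5L}$ on the ellipse. As $|Y| \leq n$, we may take $M = e^{15L+1}$. Bernstein's theorem and the inequality $e^\lambda - 1 \geq n^{-1/2}$ give an error of at most $2e\sqrt{n}\, e^{-L}$.
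\end{proof}

\end{document}
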